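\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf A converse to the De Giorgi--Nash theorem, and homogenization
of semilinear elliptic systems in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study periodic homogenization of semilinear elliptic systems
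$$
\partial_{x_i}\Big(a^{\alpha\beta}_{ij}(x/\ve)\partial_{x_j}u^\beta
+b_i^\alpha(x,u)\Big)=b^\alpha(x,u)\quad\mbox{in }\Omega\subset\R^N
$$
with bounded measurable diffusion coefficients. For $N=2$, Nefedov and Recke
showed that every non-degenerate solution of the homogenized problem is the
uniform limit of locally unique solutions. We determine which kinds of
cross-diffusion allow this for $N\ge3$.

Let the diffusion tensors range over an arbitrary cone of tensors satisfying
the Legendre condition. We prove that the following are equivalent: the
homogenization theorem holds; the De Giorgi--Nash theorem holds; the cone is
triangular up to constant linear changes of the unknowns and of the equations.
In particular, every non-triangular system with constant coefficients, however
close to the Laplacian, has unbounded weak solutions once its tensor is
multiplied by a suitable scalar function with finitely many positive values.
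We prove the same for the Lam\'e system and for the Stokes system.

The proofs rest on an abstract result about convex semigroups of matrices. It
implies that an amplifier can be built from any non-triangular family of
materials. For $N\ge3$ infinitely many copies of this amplifier can be nested
at a point without loss of uniform ellipticity.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is about Dirichlet problems of the form
\begin{equation}\label{bvp}
\left.
\begin{array}{l}
\partial_{x_i}\Big(a^{\alpha\beta}_{ij}(x/\ve)\partial_{x_j}u^\beta(x)
+b_i^\alpha(x,u(x))\Big)=b^\alpha(x,u(x))\mbox{ in }\Omega,\\[1mm]
u^\alpha=0\mbox{ on }\partial\Omega,
\end{array}
\right\}\ \alpha=1,\ldots,n,
\end{equation}
with a small parameter $\ve>0$, and about the regularity theory of the
underlying linear systems. In \eqref{bvp} we sum over $i,j=1,\ldots,N$ and
$\beta=1,\ldots,n$. Our standing assumptions are $N\ge3$ and
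\begin{align}
&\mbox{$\Omega\subset\R^N$ is a bounded Lipschitz domain,}\label{Om}\\
&\mbox{$u\mapsto b_i^\alpha(\cdot,u)$ and $u\mapsto b^\alpha(\cdot,u)$ belong to
$C^1(\R^n;L^\infty(\Omega))$.}\label{b}
\end{align}
A weak solution to \eqref{bvp} is a function in
$W^{1,2}_0(\Omega;\R^n)\cap C(\overline\Omega;\R^n)$ which satisfies the
system in the sense of distributions.

We regard a tensor $C=(C^{\alpha\beta}_{ij})$ as a family of $n\times n$
matrices $C_{ij}$, and also as a linear map on $\R^{n\times N}$, with
$CG:H=\sum C^{\alpha\beta}_{ij}G^\beta_jH^\alpha_i$. The Legendre condition is
\begin{equation}\label{Leg}
CG:G>0\quad\mbox{for all }G\in\R^{n\times N}\setminus\{0\}.
\end{equation}
By a {\it cone} we mean any nonempty set $\cK$ of tensors with \eqref{Leg} such
that $tC\in\cK$ for all $C\in\cK$ and $t>0$. Neither symmetry nor convexity is
required. A {\it $\cK$-field} is a bounded measurable map $a:\R^N\to\cK$ such
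that $a(y)G:G\ge c|G|^2$ for all $y$ and $G$, with some $c>0$. So $\cK$
prescribes how the equations are coupled and leaves the size of the
coefficients free. We call $\cK$ {\it triangular} if there are invertible real
$n\times n$ matrices $S$ and $T$ such that
\begin{equation}\label{tri}
SC_{ij}T\mbox{ is upper triangular for all $C\in\cK$ and $i,j=1,\ldots,N$.}
\end{equation}

Let $a$ be a $\Z^N$-periodic $\cK$-field. For $G\in\R^{n\times N}$ the corrector
$\chi_G\in W^{1,2}_{\rm loc}(\R^N;\R^n)$ is the periodic function with mean zero
such that
\begin{equation}\label{cell}
\dv(a\nabla u_G)=0\mbox{ in }\R^N,\quad\mbox{where } u_G(y):=Gy+\chi_G(y).
\end{equation}
The homogenized problem is \eqref{bvp} with $a(x/\ve)$ replaced by the constant
tensor $\hat a$ given by $\hat aG:=\int_{(0,1)^N}a\nabla u_G\,dy$. A weak
solution $u_0$ of it is called non-degenerate if the linearization of the
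homogenized problem at $u_0$ has only the trivial weak solution.

Our main result is the following classification.

\begin{theorem}\label{main}
Let $N\ge3$. For any cone $\cK$ the following are equivalent:

(i) $\cK$ is triangular.

(ii) For every $\cK$-field $a$, every $W^{1,2}_{\rm loc}$-solution to
$\dv(a\nabla u)=0$ in an open set is locally H\"older continuous.

(iii) For every $\cK$-field $a$, every such solution is locally bounded.

(iv) For every $\Z^N$-periodic $\cK$-field all correctors are bounded.

(v) For every $\Z^N$-periodic $\cK$-field, all data with \eqref{Om} and
\eqref{b}, and every non-degenerate weak solution $u_0$ to the homogenized
problem, there are $\ve_0,\delta>0$ with the following property. For
$0<\ve\le\ve_0$ the ball $\|u-u_0\|_\infty\le\delta$ contains precisely one weak
solution $u_\ve$ to \eqref{bvp}, and $\|u_\ve-u_0\|_\infty\to0$ as $\ve\to0$.
\end{theorem}

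For non-triangular cones it is already the existence assertion in (v) that
fails. Moreover, one coefficient field serves for all domains and all
nonlinearities.

\begin{theorem}\label{fail}
Let $N\ge3$, and let $\cK$ be a cone which is not triangular. Then there are a
$\Z^N$-periodic $\cK$-field $a$ with finitely many values and a linear subspace
$\cZ\subsetneq\R^{n\times N}$ such that the following holds:

(i) The corrector $\chi_G$ is unbounded for every $G\notin\cZ$.

(ii) Suppose \eqref{Om} and \eqref{b}. Let $u_l$ be weak solutions to
\eqref{bvp} with $\ve=\ve_l\to0$ such that $\sup_l\|u_l\|_\infty<\infty$ and
$u_l\to u_0$ in $L^2(\Omega;\R^n)$. Then $\nabla u_0(x)\in\cZ$ for almost all
$x\in\Omega$.
\end{theorem}

Hence, unless $u_0$ happens to satisfy the additional first-order system
$\nabla u_0\in\cZ$, some $L^\infty$-neighbourhood of $u_0$ contains no solution
to \eqref{bvp} for any small $\ve$.

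\begin{remark}\rm
For $N=2$, assertion (v) holds without any structure condition
\cite[Theorem 1.1]{NR}. In \cite[Remark 1.3]{NR} Nefedov and Recke conjecture
that it holds for triangular systems in all dimensions, and they doubt that it
holds for systems which are far from triangular. Theorem \ref{main} shows that
triangularity is the exact dividing line.

We claim no novelty for the sufficiency of (i). It follows from the scalar
theory of De Giorgi and Nash \cite{DG57,Nash} in its Morrey space form
\cite{GR}. For assertions of the type (v) derived from Meyers and Morrey
estimates, also with non-periodic coefficients, see \cite{Recke}. We include a
short proof in Subsection \ref{sub5}. The new part of Theorem \ref{main} is the
necessity of (i).
\end{remark}

\begin{remark}\rm
The smallest cones are the rays $\{tC:t>0\}$. For them the theorems concern
the systems
$$
\dv\big(m(x)\,C\nabla u\big)=0
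$$
with one constant tensor $C$ and a scalar weight $m$ between two positive
constants. Suppose that $C$ is symmetric, i.e. $C_{ij}^{\rm T}=C_{ji}$. If
\eqref{tri} holds, then it holds with $S=(C_{11}T)^{-1}$, and by the
Gram--Schmidt process we may assume that $T^{\rm T}C_{11}T=I$. Then the
matrices $T^{\rm T}C_{ij}T$ and their transposes are upper triangular, so they
are diagonal. Therefore {\it the local minimizers of
$\int m\,C\nabla u:\nabla u\,dx$ are locally bounded for all weights $m$ if and
only if the functional splits into $n$ scalar functionals after a linear change
of the unknowns.} For instance, for every $\tau$ with $0<|\tau|<2$ there is a
weight $m$ such that
$$
\int m(x)\big(|\nabla u^1|^2+|\nabla u^2|^2
+\tau\,\partial_{x_1}u^1\,\partial_{x_2}u^2\big)\,dx
$$
has an unbounded local minimizer.
\end{remark}

\begin{remark}\rm
The first unbounded solutions of second-order systems with $N\ge3$ are due to
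De Giorgi \cite{DG68}. Further examples are given in \cite{Soucek,JMS}, and for
scalar equations with complex coefficients in \cite{MNP} ($N\ge5$) and
\cite{Frehse} ($N\ge3$). There the tensor field is designed to fit a singular
solution. Here the admissible tensors are prescribed, and we may only choose
their positions and scalar factors. We know of no earlier result which derives
a structure condition from the validity of (ii) or (iii).

The scalar factors cannot be dispensed with, because systems whose ellipticity
ratio is close to one have H\"older continuous solutions \cite{Koshelev}. The
contrast in our examples is finite, but it depends on $\cK$, and we do not
estimate it.
\end{remark}

\begin{remark}\rm
Several of our tools have predecessors. Thin highly conducting connections in a
soft matrix are used in \cite{CS02,CS03} to describe the limits of diffusion and
elasticity functionals of unbounded contrast. In circuit theory it is classical
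that networks of resistors and capacitors can have a voltage gain larger than
one \cite{Epstein}. Finally, the normals of invariant convex sets are known to
be left eigenvectors of the coefficient matrices \cite{CCS,KM}, and the last
step in the proof of Theorem \ref{abs} is of this kind.
\end{remark}

The paper has the following structure. Section \ref{sec2} contains an
alternative for certain sets of matrices: either they can be put into triangular
form simultaneously, or one of them has the eigenvalue $2$.

In Section \ref{sec3} we apply this alternative to the transfer matrices of
networks whose resistors are made of materials from $\cK$. If $\cK$ is not
triangular, we get a network which amplifies a potential difference. We realize
it by a uniformly elliptic coefficient field and feed its output into a copy of
itself which is smaller by a factor $\la$. The conductances of the copy are
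smaller by the factor $\la^{N-2}$, so for $N\ge3$ the copy hardly disturbs the
original. Repeating this we get Theorems \ref{main} and \ref{fail}.

The coercivity assumption of \cite{NR} is weaker than \eqref{Leg}. We do not
classify all tensors admitted by it, but in Section \ref{sec4} we treat the main
example, linear elasticity, as well as the Stokes system.

\section{An abstract result about convex semigroups of matrices}\label{sec2}

We consider sets $\cS$ of real $n\times n$ matrices such that
\begin{align}
&tI\in\cS\mbox{ for all }t\in[0,1],\label{S1}\\
&R+P(Q-R)\in\cS\mbox{ for all }P,Q,R\in\cS.\label{S2}
\end{align}
The choices $P=tI$ and $R=0$ show that such a set is convex and closed under
products.

\begin{theorem}\label{abs}
Suppose \eqref{S1} and \eqref{S2}. Then at least one of the following is true:

(i) There is an invertible real matrix $T$ such that $T^{-1}PT$ is upper
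triangular for all $P\in\cS$.

(ii) Some $P\in\cS$ has the eigenvalue $2$.
\end{theorem}
{\bf Proof }
Take a maximal chain of subspaces of $\R^n$ which are invariant under all
$P\in\cS$. If all quotients of consecutive members are one-dimensional, then (i)
holds. Otherwise $\cS$ acts on a quotient $X$ with $\dim X\ge2$ which has no
invariant subspaces except $\{0\}$ and $X$. Fix a scalar product in $X$ and a
vector $v\in X\setminus\{0\}$, and put $K:=\{Pv:P\in\cS\}$. If $K=X$, then
$Pv=2v$ for some $P\in\cS$, and (ii) follows.

Suppose that $K\ne X$. The set $K$ is convex and contains $0$ and $v$. Its span
is invariant and therefore equal to $X$. So $\overline K$ is a closed convex set
with nonempty interior, and $\overline K\ne X$. By \eqref{S2},
\begin{equation}\label{inv}
y+P(x-y)\in\overline K\quad\mbox{for all }x,y\in\overline K,\ P\in\cS.
\end{equation}
Take an interior point of $\overline K$ and a boundary point $y$ nearest to it.
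Then a ball contained in $\overline K$ has $y$ on its boundary. Let $\ell$ be the
outer normal of this ball at $y$. A supporting hyperplane of $\overline K$ at $y$
is tangent to the ball, so $\ell\cdot(x-y)\le0$ for all $x\in\overline K$.

If $\ell\cdot z<0$, then $y+tz\in\overline K$ for small $t>0$, and \eqref{inv}
gives $\ell\cdot Pz\le0$. By continuity this remains true if $\ell\cdot z=0$.
Applying it to $z$ and $-z$ we see that $\ell^\perp$ is invariant under all
$P\in\cS$. This is a contradiction, because $0<\dim\ell^\perp<\dim X$.
\qed

\section{Proof of Theorems \ref{main} and \ref{fail}}\label{sec3}

We omit the target spaces in the notation for function spaces, and we write
$B_r:=\{x\in\R^N:|x|<r\}$. Extend $b^\alpha(\cdot,u(\cdot))$ by zero outside
$\Omega$ and put
$$
\Phi(u)^\alpha_i(x):=b^\alpha_i(x,u(x))
-\delta_{i1}\int_{-\infty}^{x_1}b^\alpha(\cdot,u(\cdot))(t,x_2,\ldots,x_N)\,dt.
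$$
Then the system in \eqref{bvp} reads
\begin{equation}\label{divform}
\dv\big(a(x/\ve)\nabla u+\Phi(u)\big)=0.
\end{equation}
By \eqref{b}, the map $\Phi$ is $C^1$ from $C(\overline\Omega)$ into
$L^\infty(\Omega)$. On bounded subsets of $L^\infty(\Omega)$ it is Lipschitz
continuous with respect to the norm of $L^N(\Omega)$.

The following notation allows us to reuse Subsections \ref{sub2}--\ref{sub4} in
Section \ref{sec4}. In the present section
$$
Eu:=\nabla u,\qquad
\cR:=\{\mbox{constant maps }\R^N\to\R^n\}\cong\R^n.
$$
Let $r_\omega(u)$ be the $L^2(\omega)$-orthogonal projection of $u$ onto $\cR$.
For each $C\in\cK$ there is $c>0$ such that, pointwise,
\begin{equation}\label{ell}
|Eu|^2\le c\,C\nabla u:\nabla u,\qquad |C\nabla u:\nabla\vp|\le c\,|Eu||E\vp|.
\end{equation}
For each bounded Lipschitz domain $\omega$ and each nonempty open set
$\omega'\subset\omega$ we have the Poincar\'e inequality
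\begin{equation}\label{Poi}
\|u-r_{\omega'}(u)\|_{W^{1,2}(\omega)}\le c(\omega,\omega')\|Eu\|_{L^2(\omega)}.
\end{equation}

\subsection{Construction of an amplifying network}\label{sub1}

An {\it element} consists of an open cube $Q\subset\R^N$, a tensor $C\in\cK$ and
{\it contacts} $\Gamma_1,\ldots,\Gamma_m$, $m\ge2$. The contacts are pairwise
disjoint closed $(N-1)$-dimensional cubes, each lying in the relative interior
of a face of $Q$. Given potentials $v_1,\ldots,v_m\in\cR$, the Lax--Milgram lemma
yields a unique $u\in W^{1,2}(Q)$ such that $u=v_l$ on $\Gamma_l$ for all $l$ and
$\int_QC\nabla u:\nabla\vp\,dx=0$ for all $\vp\in W^{1,2}(Q)$ which vanish on the
contacts. We call $u$ the {\it state} of the element. There are $n\times n$
matrices $Y_{kl}$ such that
\begin{equation}\label{Y}
\int_QC\nabla u:\nabla\vp\,dx=\sum_{k,l=1}^mz_k\cdot Y_{kl}v_l
\quad\mbox{if $\vp=z_k\in\cR$ on $\Gamma_k$ for all $k$.}
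\end{equation}
We have $\sum_kY_{kl}=\sum_lY_{kl}=0$, and $\sum_{k,l}v_k\cdot Y_{kl}v_l>0$
unless all $v_l$ are equal. In particular, if $m=2$, then
$Y_{11}=Y_{22}=-Y_{12}=-Y_{21}$. We call this invertible matrix the conductance.
If $C$ is replaced by $tC$, then all $Y_{kl}$ are multiplied by $t$. If the cube
with its contacts is translated and dilated by a factor $s$, then they are
multiplied by $s^{N-2}$.

A {\it network} consists of a finite set of nodes, among them two {\it inputs}
$p_-$ and $p_+$, a finite family of elements $(Q_e,C_e)$, and an assignment of a
node to each contact. We require that every node is an input or is joined to an
input by a chain of elements. Potentials $v_p\in\cR$ of the nodes determine
states $u_e$ of the elements. Kirchhoff's law is the condition
\begin{equation}\label{Kir}
\sum_e\int_{Q_e}C_e\nabla u_e:\nabla\vp_e\,dx=0.
\end{equation}
It has to hold for all families $z_p\in\cR$ with $z_{p_-}=z_{p_+}=0$ and all
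$\vp_e\in W^{1,2}(Q_e)$ which equal $z_p$ on the contacts assigned to $p$. By
\eqref{Y} this is a square linear system for the potentials of the nodes other
than $p_\pm$. Its quadratic form is positive definite, so it is uniquely
solvable.

For $v_{p_-}=0$ and $v_{p_+}=v$ the potential of a given node is $Pv$ with a
matrix $P$, the {\it transfer matrix} of that node. For general input potentials
it is $v_{p_-}+P(v_{p_+}-v_{p_-})$. Let $\cS$ be the closure of the set of the
transfer matrices of all nodes of all networks. We fix one element with two
contacts and denote its conductance by $B$.

\begin{lemma}\label{L1}
The set $\cS$ satisfies \eqref{S1} and \eqref{S2}.
\end{lemma}
{\bf Proof }
Let $0<t<1$. A node which is joined to $p_+$ by the conductance $tB$ and to $p_-$
by $(1-t)B$ has the transfer matrix $tI$. This gives \eqref{S1}.

By continuity it suffices to prove \eqref{S2} for transfer matrices $P,Q,R$.
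Identify the corresponding inputs of the networks for $Q$ and $R$. This does not
change any potential. Multiply all tensors of the network for $P$ by $t>0$, and
identify its inputs $p_-$ and $p_+$ with the nodes belonging to $R$ and $Q$,
respectively. Divide Kirchhoff's equations at the remaining nodes of this third
network by $t$. The resulting linear system depends continuously on $t\ge0$. For
$t=0$ it is block triangular with invertible diagonal blocks: the first two
networks keep their potentials, and the third one has the input potentials $Rv$
and $Qv$. Hence the transfer matrix of the node belonging to $P$ tends to
$R+P(Q-R)$ as $t\to0$.
\qed

\begin{lemma}\label{L2}
If $\cS$ satisfies assertion (i) of Theorem \ref{abs}, then $\cK$ is triangular.
\end{lemma}
{\bf Proof }
Let $\mathcal T$ be the algebra of all $M$ such that $T^{-1}MT$ is upper
triangular. It contains $\cS$, it is closed, and it contains the inverses of its
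invertible members.

Take any element and two indices $k\ne l$. We form two networks with a single
node $q$ besides the inputs. In both, $\Gamma_k$ and one contact of the
conductance $B$ are assigned to $q$. In the first network the other contact of
$B$ is assigned to $p_+$, and in the second one $\Gamma_l$ is assigned to $p_+$.
All remaining contacts are assigned to $p_-$. The transfer matrices of $q$ are
$$
P_1=(Y_{kk}+B)^{-1}B\quad\mbox{and}\quad P_2=-(Y_{kk}+B)^{-1}Y_{kl}.
$$
Hence $B^{-1}Y_{kl}=-P_1^{-1}P_2\in\mathcal T$. Since $\sum_lY_{kl}=0$, we get
\begin{equation}\label{YT}
B^{-1}Y_{kl}\in\mathcal T\quad\mbox{for all elements and all }k,l.
\end{equation}

Now let $C\in\cK$ and $Q=(0,1)^N$. Divide the faces of $Q$ into
$(N-1)$-dimensional cubes of side $h$ with centres $x^k$, and take as contacts
the concentric cubes of side $h/4$. We claim that
\begin{equation}\label{recover}
C_{ij}=\lim_{h\to0}\sum_{k,l}x^k_i\,Y_{kl}\,x^l_j.
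\end{equation}
Take $\eta\in C_c^\infty((-1/4,1/4)^N)$ with $\eta=1$ on $[-1/8,1/8]^N$, and put
$$
\psi_j(x):=x_j-\sum_k\eta\big((x-x^k)/h\big)(x_j-x^k_j).
$$
The terms of the sum have disjoint supports. Therefore $\psi_j=x_j^k$ on
$\Gamma_k$, the gradient of $\psi_j$ is bounded uniformly in $h$, and
$\psi_j\to x_j$ in $W^{1,2}(Q)$. Let $v,z\in\R^n$, let $u$ be the state with the
potentials $x^l_jv$, and put $w:=u-\psi_jv$. Then $w$ vanishes on the contacts,
and testing with $w$ shows that $\|\nabla w\|_{L^2(Q)}$ is bounded. The trace and
Poincar\'e inequalities in the cubes of side $h$ along $\partial Q$ give
$\|w\|^2_{L^2(\partial Q)}\le ch\|\nabla w\|^2_{L^2(Q)}$. By the divergence
theorem, $\int_Q\nabla w\,dx\to0$. Hence
$$
\sum_{k,l}x_i^kz\cdot Y_{kl}x_j^lv
=\int_QC\nabla(\psi_jv+w):\nabla(\psi_iz)\,dx\to z\cdot C_{ij}v,
$$
which is \eqref{recover}. By \eqref{YT} and \eqref{recover} we have
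$B^{-1}C_{ij}\in\mathcal T$. This is \eqref{tri} with $S=(BT)^{-1}$.
\qed

Put $A:=\{1<|x|<2\}$. An {\it amplifier} is a network with the following
properties:
\begin{itemize}
\item[(A1)] The closed cubes $\overline{Q_e}$ are pairwise disjoint and lie in
$A$.
\item[(A2)] There are two nodes $q_-$ and $q_+$, different from the inputs, whose
potentials for $v_{p_-}=0$ and $v_{p_+}=v$ are $0$ and $Pv$, respectively.
\item[(A3)] The linear map $P_*:\cR\to\cR$, where $P_*v$ is the constant function
with the value $(Pv)(0)$, has spectral radius larger than one.
\end{itemize}
In the present section, of course, $P_*=P$.

\begin{corollary}\label{amp}
If $\cK$ is not triangular, then there exists an amplifier.
\end{corollary}
{\bf Proof }
By Theorem \ref{abs} and Lemmas \ref{L1} and \ref{L2}, some member of $\cS$ has
the eigenvalue $2$. Hence some network has a node $q_+$ whose transfer matrix has
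spectral radius larger than one. This node is not an input. Add a node $q_-$ and
join it to $p_-$ by one element with two contacts. Finally, shrink and translate
the cubes to get (A1), and compensate for the shrinking by scalar factors in the
tensors.
\qed

\subsection{Construction of the coefficient field}\label{sub2}

From here to the end of Subsection \ref{sub4} we fix an amplifier and a tensor
$C^0\in\cK$. We put
$$
\Xi_\pm:=\{\pm x_N>|x|/2\},\qquad\Sigma:=\{2<|x|<3\},\qquad
\Sigma_\pm:=\Sigma\cap\Xi_\pm.
$$
Each node $p$ is represented by a Lipschitz domain $W_p\subset A$, its
{\it wire}, such that the following holds:
\begin{itemize}
\item[(W1)] The sets $\overline{W_p}$ are pairwise disjoint. The set
$\overline{W_p}\cap\overline{Q_e}$ is the union of the contacts of $e$ assigned
to $p$, and near $\overline{Q_e}$ the wire consists of right prisms over these
contacts.
\item[(W2)] Near the sphere $|x|=2$ the only wires are $W_{p_\pm}$, and near
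$|x|=1$ the only wires are $W_{q_\pm}$. There they coincide with
$A\cap\Xi_\pm$.
\item[(W3)] The complement in $A$ of all closed cubes and closed wires is a
Lipschitz domain.
\end{itemize}
To obtain such wires, erect a short prism on each contact, and add the four
pieces $\Xi_\pm\cap\{2-s<|x|<2\}$ and $\Xi_\pm\cap\{1<|x|<1+s\}$ with small
$s>0$. Join the pieces belonging to the same node by smooth arcs in
$\{1+s<|x|<2-s\}$. The arcs end perpendicularly on the tops of the prisms or on
the spherical faces of the four pieces, and otherwise they avoid all pieces and
cubes. Since $N\ge3$, they can be taken simple and pairwise disjoint. Then
thicken the arcs to sufficiently thin tubes.

Let $0<\la<1/6$ and $0<\ka<1$. We prolong the input and output wires by
$$
W'_{p_\pm}:=W_{p_\pm}\cup\big(\Xi_\pm\cap\{2\le|x|<3\}\big),\qquad
W'_{q_\pm}:=W_{q_\pm}\cup\big(\Xi_\pm\cap\{3\la<|x|\le1\}\big),
$$
and we put $W'_p:=W_p$ for all other nodes. The {\it insulator} $J$ is the
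complement in $\{3\la<|x|<2\}$ of all $\overline{Q_e}$ and $\overline{W'_p}$. On
$\{3\la\le|x|<3\}$ we define
$$
\mu:=\begin{cases}1/\ka&\mbox{in the wires }W'_p,\\
\ka&\mbox{in }J,\\
1&\mbox{elsewhere,}\end{cases}
\qquad\quad
a:=\begin{cases}C_e&\mbox{in the cubes }Q_e,\\
\mu\,C^0&\mbox{elsewhere.}\end{cases}
$$
Note that $\mu=1$ in the cubes and $\mu\ge1$ in the whole shell $\Sigma$. We
extend $\mu$ and $a$ to $B_3\setminus\{0\}$ by
\begin{equation}\label{self}
\mu(\la x)=\mu(x),\qquad a(\la x)=a(x).
\end{equation}
In the rest of the cell $[-4,4)^N$ we put $\mu:=1/\ka$ if $|x_N|>5/2$ and
$\mu:=1$ otherwise, and $a:=\mu C^0$. Finally we extend $\mu$ and $a$
periodically. The result is an $8\Z^N$-periodic $\cK$-field with finitely many
values. The field of Theorem \ref{fail} will be $a(8\,\cdot)$ for suitable $\la$
and $\ka$. As this only rescales $\ve$, we keep the period $8$, also in the
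definition \eqref{cell} of $u_G$.

Below, $c$ denotes constants which depend neither on $\la$ nor on $\ka$, and
$c_\la$ denotes constants which may depend on $\la$, but not on $\ka$. We put
$$
[u]_\omega:=\Big(\int_\omega\mu|Eu|^2dx\Big)^{1/2},\qquad
d(u):=r_{\Sigma_+}(u)-r_{\Sigma_-}(u)\in\cR.
$$
So $d(u)$ is the potential difference at the inputs. The field $a/\mu$ takes only
the values $C^0$ and $C_e$, hence \eqref{ell} gives
\begin{equation}\label{form}
[u]_\omega^2\le c\int_\omega a\nabla u:\nabla u\,dx,\qquad
\Big|\int_\omega a\nabla u:\nabla\vp\,dx\Big|\le c\,[u]_\omega[\vp]_\omega.
\end{equation}
Further, we fix $\zeta\in C^\infty(\R^N)$, independent of $\la$ and $\ka$, which
equals $1$ near $\overline{W'_{p_+}}$ and vanishes near $\overline{B_1}$ and near
all other $\overline{W'_p}$. In $B_3$ the function $\zeta$ is locally constant
wherever $\mu>1$. Therefore
\begin{equation}\label{zeta}
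[\zeta r]_{B_3}\le c|r|\quad\mbox{for all }r\in\cR.
\end{equation}

\subsection{Verification of the amplification property}\label{sub3}

In this subsection we consider $u\in W^{1,2}(B_3)$ and $f\in L^2(B_3)$ with
\begin{equation}\label{loc}
\dv(a\nabla u+f)=0\quad\mbox{in }B_3.
\end{equation}

\begin{lemma}\label{step}
Suppose \eqref{loc}. Put $u':=u(\la\,\cdot)$ and
$\mathcal N:=\ka^{1/2}[u]_{B_3}+\ka^{-1/2}\|f\|_{L^2(B_3)}$. Then
\begin{align}
|d(u')-P_*d(u)|&\le c\la^{1/2}|d(u)|+c_\la\mathcal N,\label{st1}\\
[u']_{B_3}&\le c\,|d(u)|+c_\la\mathcal N.\label{st2}
\end{align}
\end{lemma}
{\bf Proof }
Subtracting a member of $\cR$ from $u$ we may assume that $r_{\Sigma_-}(u)=0$.
Put $v:=d(u)$ and $M:=[u]_{B_3}$. Let $v_p$ and $u_e$ be the potentials and states
of the amplifier for $v_{p_-}=0$ and $v_{p_+}=v$. Inequality \eqref{Poi} in
$\Sigma$ and in $W'_{p_\pm}$ gives
\begin{equation}\label{apr}
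\|u\|_{W^{1,2}(\Sigma)}+|v|\le cM,\qquad
\|u-v_{p_\pm}\|_{W^{1,2}(W'_{p_\pm})}\le c\ka^{1/2}M.
\end{equation}

{\it Step 1. An approximate solution.} We construct $\bar u\in W^{1,2}(B_3)$ with
$\|\bar u\|_{W^{1,2}(B_3)}\le c_\la M$ and
\begin{equation}\label{ubar}
\left.
\begin{array}{l}
\bar u=u\mbox{ in }\Sigma\cup W'_{p_-}\cup W'_{p_+},\qquad
\bar u=v_p\mbox{ in $W'_p$ for }p\ne p_\pm,\\[1mm]
\|\bar u-u_e\|_{W^{1,2}(Q_e)}\le c\ka^{1/2}M\mbox{ for all }e,\\[1mm]
\bar u(\la x)=\zeta(x)\,(Pv)(\la x)\mbox{ for }x\in B_3.
\end{array}
\right\}
\end{equation}
It is a sum of four terms. Let $g_1$ be a smooth function, depending linearly on
$v$, which equals $v_p$ in $W'_p$ for all $p$ and which satisfies the last line
of \eqref{ubar}. These requirements are compatible where $W'_{q_\pm}$ meets
$\partial B_{3\la}$, because of (A2) and the choice of $\zeta$.

The function $u_e-g_1\in W^{1,2}(Q_e)$ vanishes on the contacts. Extend it by
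zero to the adjacent prisms. The cube together with these prisms is a Lipschitz
domain, so we can extend further to $\R^N$ and cut off close to $\overline{Q_e}$.
Let $g_2$ be the sum of these extensions. Then $g_2=0$ in all wires and outside
$A$, and $g_1+g_2=u_e$ in $Q_e$.

Next, extend $u-v_{p_\pm}$ from $W'_{p_\pm}$ to $\R^N$ and cut off close to
$\overline{W'_{p_\pm}}$. The sum $g_3$ of these two functions vanishes in the
other wires and in $B_1$, and $\|g_3\|_{W^{1,2}}\le c\ka^{1/2}M$ by \eqref{apr}.

Finally, put $g_4:=u-g_1-g_2-g_3$ in $\Sigma$. This function vanishes in
$\Sigma_\pm$. Extend it to $B_2$ by radial reflection at the sphere $|x|=2$ and a
cut-off close to that sphere. By (W2) the extension vanishes in all wires, in all
cubes and in $B_1$. So $\bar u:=g_1+g_2+g_3+g_4$ has the required properties.

{\it Step 2. The error estimate.} The function $\vp:=u-\bar u$ vanishes in
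$\Sigma$, so it is a test function for \eqref{loc}. By \eqref{Poi} we have
$\|\nabla\vp\|_{L^2(B_3)}\le c\ka^{-1/2}[\vp]_{B_3}$. Hence \eqref{form} yields
\begin{equation}\label{en}
[\vp]_{B_3}^2\le c\,\Big|\int_{B_3}a\nabla\bar u:\nabla\vp\,dx\Big|
+c\ka^{-1/2}\|f\|_{L^2(B_3)}[\vp]_{B_3}.
\end{equation}
We split the integral. The shell $\Sigma$ and the wires do not contribute,
because there $\vp=0$ or $E\bar u=0$. The insulator contributes at most
$c[\bar u]_J[\vp]_J\le c_\la\ka^{1/2}M[\vp]_{B_3}$. By \eqref{self},
\begin{equation}\label{scale}
[g]_{B_{3\la}}=\la^{(N-2)/2}\,[g(\la\,\cdot)]_{B_3}
\quad\mbox{for all }g\in W^{1,2}(B_{3\la}).
\end{equation}
So \eqref{zeta} gives $[\bar u]_{B_{3\la}}\le c\la^{(N-2)/2}|v|$, and the ball
$B_{3\la}$ contributes at most $c\la^{(N-2)/2}|v|[\vp]_{B_3}$.

It remains to consider the cubes. Put $z_p:=r_{W_p}(\vp)$. Then $z_{p_\pm}=0$, and
$\|\vp-z_p\|_{W^{1,2}(W_p)}\le c\ka^{1/2}[\vp]_{B_3}$ by \eqref{Poi}. By extension
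and cut-off we find $w\in W^{1,2}(A)$ with
\begin{equation}\label{w}
\vp-w=z_p\mbox{ in $W_p$ for all }p,\qquad
\|w\|_{W^{1,2}(A)}\le c\ka^{1/2}[\vp]_{B_3}.
\end{equation}
Kirchhoff's law \eqref{Kir} applies to $\vp_e=\vp-w$. Therefore
$$
\sum_e\int_{Q_e}C_e\nabla\bar u:\nabla\vp\,dx
=\sum_e\int_{Q_e}\big(C_e\nabla(\bar u-u_e):\nabla\vp
+C_e\nabla u_e:\nabla w\big)\,dx.
$$
By \eqref{apr}, \eqref{ubar} and \eqref{w}, the modulus of the right-hand side is
at most $c\ka^{1/2}M[\vp]_{B_3}$. Now \eqref{en} gives
\begin{equation}\label{err}
[\vp]_{B_3}\le c\la^{(N-2)/2}|v|+c_\la\mathcal N.
\end{equation}

{\it Step 3. Conclusion.} Estimate \eqref{st2} follows from \eqref{scale},
\eqref{err} and the bound for $[\bar u]_{B_{3\la}}$.

If a contact $\Gamma$ of the element $e$ is assigned to $p$, then \eqref{Poi},
\eqref{w} and the trace theorem give
$\|z_p-r_{Q_e}(\vp-w)\|_{L^2(\Gamma)}\le c[\vp]_{B_3}$. Since
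$\|\cdot\|_{L^2(\Gamma)}$ is a norm on $\cR$, we get
$|z_p-z_{p'}|\le c[\vp]_{B_3}$ for any two nodes joined by an element. Following
chains of elements which start at an input, we obtain $|z_p|\le c[\vp]_{B_3}$ for
all $p$. This constant does not depend on $\la$.

The Lipschitz domain $W_{q_\pm}\cup(\Xi_\pm\cap\{2\la<|x|\le1\})$ contains
$\la\Sigma_\pm$, and $\mu=1/\ka$ almost everywhere in it. Hence \eqref{Poi} yields
$$
\big|r_{\Sigma_\pm}(\vp(\la\,\cdot))-z_{q_\pm}(\la\,\cdot)\big|
\le c_\la\ka^{1/2}[\vp]_{B_3}.
$$
By \eqref{ubar} we have $d(\bar u(\la\,\cdot))=(Pv)(\la\,\cdot)$, and this differs
from $P_*v$ by at most $c\la|v|$. Altogether,
$$
|d(u')-P_*v|\le c\la|v|+(c+c_\la\ka^{1/2})[\vp]_{B_3}.
$$
Now \eqref{st1} follows from \eqref{err}, because $N\ge3$ and
$\ka^{1/2}|v|\le c\mathcal N$.
\qed

By (A3) there is a number $\sigma>1$ which is smaller than the spectral radius of
$P_*$ and is not the modulus of an eigenvalue. Hence there are a $P_*$-invariant
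decomposition $\cR=\cR^{\rm u}\oplus\cR^{\rm s}$ with $\cR^{\rm u}\ne\{0\}$, a
number $\gamma>0$ and a norm $|v|=|v^{\rm u}|+|v^{\rm s}|$ on $\cR$ such that
$$
|P_*v^{\rm u}|\ge(\sigma+\gamma)|v^{\rm u}|,\qquad
|P_*v^{\rm s}|\le(\sigma-\gamma)|v^{\rm s}|.
$$
From now on we use this norm. We define a continuous functional on $W^{1,2}(B_3)$
by
$$
\Theta(u):=|d(u)^{\rm u}|-|d(u)^{\rm s}|-\ka^{1/4}[u]_{B_3}.
$$

\begin{lemma}\label{crit}
There are $\la$ and $\ka_0>0$ such that for every $\ka\in(0,\ka_0]$ there is
$c_*>0$ with the following property. If $u$ and $f\in L^N(B_3)$ satisfy
\eqref{loc} and if $u$ is bounded near the origin, then
\begin{equation}\label{bounded}
\Theta(u)\le c_*\|f\|_{L^N(B_3)}.
\end{equation}
\end{lemma}
{\bf Proof }
With $v=d(u)$, Lemma \ref{step} gives
$$
\Theta(u')\ge\sigma\big(|v^{\rm u}|-|v^{\rm s}|\big)
+\big(\gamma-c\la^{1/2}-c\ka^{1/4}\big)|v|-c_\la\mathcal N.
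$$
First fix $\la$ with $c\la^{1/2}\le\gamma/2$, and then $\ka_0$ with
$c\ka_0^{1/4}\le\gamma/2$ and $c_\la\ka_0^{1/4}\le1$. For $\ka\le\ka_0$ we get
\begin{equation}\label{grow}
\Theta(u')\ge\sigma\,\Theta(u)-(\sigma-1)c_*\|f\|_{L^N(B_3)}
\end{equation}
with some $c_*$ depending on $\ka$.

By \eqref{self}, the pairs $u_k:=u(\la^k\cdot)$ and $f_k:=\la^kf(\la^k\cdot)$
satisfy \eqref{loc} as well, and $\|f_k\|_{L^N(B_3)}\le\|f\|_{L^N(B_3)}$.
Iterating \eqref{grow} we obtain
$$
\Theta(u_k)-c_*\|f\|_{L^N(B_3)}\ge
\sigma^k\big(\Theta(u)-c_*\|f\|_{L^N(B_3)}\big).
$$
If $u$ is bounded near the origin, then $\Theta(u_k)\le|d(u_k)|$ is bounded from
above. Since $\sigma>1$, this implies \eqref{bounded}.
\qed

\subsection{Proof of Theorem \ref{fail}}\label{sub4}

An amplifier exists by Corollary \ref{amp}. We take $\la$ from Lemma \ref{crit}.

\begin{lemma}\label{corr}
If $\ka$ is sufficiently small, then $\Theta(u_G)>0$ for some
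$G\in\R^{n\times N}$.
\end{lemma}
{\bf Proof }
Take $v\in\cR^{\rm u}$ with $|v|=1$. It lies in the range of $P_*$, so it is a
constant. Define $G$ by $Gx:=x_Nv/8$, and let $e_N$ be the $N$-th unit vector.
Then $u_G(x+8e_N)=u_G(x)+v$, and $u_G$ is periodic in $x_1,\ldots,x_{N-1}$.

We have $B_3\cap\{\pm x_N>5/2\}\subset\Sigma_\pm$. Hence there is a smooth
function $g$ on $[-4,4]^N$, independent of $\ka$, such that $g=\zeta$ in $B_3$,
$g=1$ for $x_N\ge5/2$, $g=0$ for $x_N\le-5/2$, and $g$ depends only on $x_N$ near
the lateral faces. Then $u_G-gv$ is a periodic test function for \eqref{cell},
and $\nabla g=0$ wherever $\mu>1$. So \eqref{form} gives
$$
[u_G]_{(-4,4)^N}\le c\,[gv]_{(-4,4)^N}\le c.
$$
In the box $\Pi:=(-4,4)^{N-1}\times(5/2,11/2)$ we have $\mu=1/\ka$. With
$r:=r_\Pi(u_G)$ it follows from \eqref{Poi} that
\begin{equation}\label{box}
\|u_G-r\|_{W^{1,2}(\Pi)}\le c\ka^{1/2}.
\end{equation}
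The domains $\Sigma_+$ and $\Sigma_-+8e_N$ overlap with $\Pi$, and $\mu=1/\ka$ in
them too. Hence \eqref{Poi} and \eqref{box} show that, up to errors
$O(\ka^{1/2})$, we have $r_{\Sigma_+}(u_G)=r$ and
$r_{\Sigma_-}(u_G)=r(\cdot+8e_N)-v$. Thus
\begin{equation}\label{dG}
|d(u_G)-v|\le c\ka^{1/2}+c|\nabla r|.
\end{equation}
As $\nabla r=0$, we get $\Theta(u_G)\ge1-c\ka^{1/4}$.
\qed

Fix $\ka\le\ka_0$ according to Lemma \ref{corr}. Let $\mathcal B$ be the closure
in $W^{1,2}(B_3)\times L^N(B_3)$ of the linear space of all pairs $(u,f)$ with
\eqref{loc} and $u\in L^\infty(B_3)$. By continuity, \eqref{bounded} holds on
$\mathcal B$. Hence the linear space
$$
\cZ:=\{G\in\R^{n\times N}:(u_G,0)\in\mathcal B\}
$$
does not contain the matrix $G$ of Lemma \ref{corr}. Assertion (i) of Theorem
\ref{fail} holds by the definition of $\cZ$.

Now let $u_l$ and $u_0$ be as in assertion (ii). Then $f_l:=\Phi(u_l)$ converges
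to $f_0:=\Phi(u_0)$ in $L^N(\Omega)$. By \eqref{divform} the sequence $u_l$ is
bounded in $W_0^{1,2}(\Omega)$, so it converges weakly to $u_0$ in this space.
Let $\omega$ be an open cube with $\overline\omega\subset\Omega$, and let $G$ and
$F$ be the mean values of $\nabla u_0$ and $f_0$ over $\omega$. By Lebesgue's
differentiation theorem it suffices to show that $G\in\cZ$.

We average over the periodicity cells in $\omega$. Put
$I_l:=\{z\in8\Z^N:\ve_lz\in\omega\}$ and
$$
(\mathcal A_lg)(y):=\frac1{\#I_l}\sum_{z\in I_l}g\big(\ve_l(z+y)\big).
$$
Fix $R>0$ and $1\le q<\infty$. By Jensen's inequality and bounded overlap, the
operators $\mathcal A_l:L^q(\Omega)\to L^q(B_R)$ are bounded uniformly for large
$l$. For continuous $g$ the functions $\mathcal A_lg$ converge uniformly on $B_R$
to the mean value of $g$ over $\omega$. By density it follows that
$\mathcal A_lf_l\to F$ in $L^N(B_R)$.

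Let $U_l$ be $\ve_l^{-1}\mathcal A_lu_l$ minus its mean value over $B_3$. Then
$\nabla U_l=\mathcal A_l\nabla u_l$, so the sequence $U_l$ is bounded in
$W^{1,2}(B_R)$. Each $U_l$ is a bounded function, and by periodicity of $a$,
$$
\dv\big(a\nabla U_l+\mathcal A_lf_l-F\big)=0\quad\mbox{in }B_R.
$$
In particular, $(U_l,\mathcal A_lf_l-F)\in\mathcal B$ for large $l$. A
subsequence of $U_l$ converges weakly in $W^{1,2}(B_R)$, for every $R$, to a
solution $U$ of $\dv(a\nabla U)=0$ in $\R^N$. The closed subspace $\mathcal B$ is
weakly closed, hence $(U,0)\in\mathcal B$.

It remains to identify $U$. For fixed $z\in8\Z^N$, the sums defining
$\nabla U_l(\cdot+z)$ and $\nabla U_l$ differ in only $O(\ve_l\,\#I_l)$ terms. By
the Cauchy--Schwarz inequality their difference is $O(\ve_l^{1/2})$ in
$L^2(B_R)$. So $\nabla U$ is periodic. The mean value of $\nabla U_l$ over
$(-4,4)^N$ is the mean value of $\nabla u_l$ over the union of the cells
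$\ve_l(z+(-4,4)^N)$, $z\in I_l$, and this tends to $G$. Therefore $U-u_G$ is a
periodic solution, i.e. a constant. It follows that $G\in\cZ$.
\qed

\subsection{Proof of Theorem \ref{main}}\label{sub5}

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are obvious. Suppose
that $\cK$ is not triangular, and take $a$ and $\cZ$ from Theorem \ref{fail}.
Then (iv) fails. Choose $u_0\in C_c^\infty(\Omega)$ with $\nabla u_0\notin\cZ$ on
a nonempty open set, and put $b_i^\alpha:=0$ and
$(b^\alpha):=\dv(\hat a\nabla u_0)$. The homogenized problem is then linear and
coercive \cite[Chapter 2]{Shen}, so $u_0$ is a non-degenerate solution of it. By
Theorem \ref{fail}(ii), assertion (v) fails.

It remains to show that (i) implies (ii) and (v). Suppose \eqref{tri}, take
$C^0\in\cK$ and put $D:=C^0_{11}$. Since $SDT$ is upper triangular and
invertible, \eqref{tri} also holds with $S=(DT)^{-1}$. Let $a$ be a $\cK$-field,
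$|\xi|=1$ and $M:=\sum a_{ij}(y)\xi_i\xi_j$. Each diagonal entry of $SMT$ is a
real eigenvalue of $D^{-1}M$. With a corresponding real eigenvector $z$ it equals
$Mz\cdot z/Dz\cdot z$, so it has a positive lower bound independent of $y$ and
$\xi$. Hence the system for $T^{-1}u$, multiplied by $S$, is triangular, and its
diagonal consists of uniformly elliptic scalar operators.

We use the following form of the De Giorgi--Nash theorem, see \cite{GR} and
\cite[Chapter 2]{Tro}. Let $L^{2,\theta}(\Omega)$ be the Morrey space with the
norm
$\sup_{x,r}\big(r^{-\theta}\int_{\Omega\cap(x+B_r)}|f|^2\big)^{1/2}$. There are
$\theta\in(N-2,N)$ and $c>0$, depending only on $\Omega$ and on the ellipticity
bounds, such that all solutions $w\in W_0^{1,2}(\Omega)$ of scalar equations
$\dv(a'\nabla w+f)=0$ satisfy
$\|\nabla w\|_{L^{2,\theta}}\le c\|f\|_{L^{2,\theta}}$. Likewise, for local
solutions $f\in L^{2,\theta}_{\rm loc}$ implies
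$\nabla w\in L^{2,\theta}_{\rm loc}$. We apply this to the last equation of the
triangular system, then to the last but one, and so on, and in each step we put
the off-diagonal terms into $f$. So both statements hold for the system. By
Morrey's lemma they give H\"older estimates with the exponent $(\theta-N+2)/2$.
This proves (ii).

Now let $a$ be periodic. Let $K_\ve f\in W^{1,2}_0(\Omega)$ be the solution to
$\dv(a(x/\ve)\nabla u+f)=0$, and define $K_0$ in the same way with $\hat a$. The
operators $K_\ve$ are uniformly bounded from $L^\infty(\Omega)$ into a H\"older
space. Moreover, $K_\ve f\to K_0f$ weakly in $W^{1,2}(\Omega)$
\cite[Chapter 2]{Shen}, and hence uniformly. The weak solutions to \eqref{bvp}
are the zeros of
$$
F_\ve(u):=u-K_\ve\Phi(u),\qquad u\in C(\overline\Omega).
$$
We have $\|F_\ve(u_0)\|_\infty\to0$, the derivatives $F'_\ve$ are continuous at
$u_0$ uniformly in $\ve$, and $F_\ve'(u_0)$ is a compact perturbation of the
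identity.

Suppose that $\ve_l\to0$, $\|v_l\|_\infty=1$ and
$\|F'_{\ve_l}(u_0)v_l\|_\infty\to0$. By the Arzel\`a--Ascoli theorem a
subsequence of $v_l$ converges uniformly to some $v\ne0$ with
$v=K_0\Phi'(u_0)v$. This contradicts the non-degeneracy of $u_0$. So the inverses
$F'_\ve(u_0)^{-1}$ exist and are uniformly bounded for small $\ve$. As in
\cite[Theorem 2.1]{NR}, for small $\delta$ and all sufficiently small $\ve$ the
map $u\mapsto u-F'_\ve(u_0)^{-1}F_\ve(u)$ is then a contraction of the ball
$\|u-u_0\|_\infty\le\delta$ into itself, and its fixed point satisfies
$\|u_\ve-u_0\|_\infty\le c\|F_\ve(u_0)\|_\infty$. This proves (v).
\qed

\section{The Lam\'e system and the Stokes system}\label{sec4}

In this section $n=N\ge3$, and
$$
Eu:=\tfrac12\big(\nabla u+(\nabla u)^{\rm T}\big),\qquad
\cR:=\{x\mapsto v+Zx:\ v\in\R^N,\ Z^{\rm T}=-Z\}.
$$
We call $C$ an elasticity tensor if the bilinear form $CG:H$ is symmetric,
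depends only on the symmetric parts of $G$ and $H$, and is positive definite on
symmetric matrices. Such a tensor violates \eqref{Leg}. But if $m$ lies between
two positive constants, then by Korn's inequality the field $mC$ is coercive on
$W_0^{1,2}(\Omega)$ and on periodic functions with mean zero. If $C$ is
isotropic, then $\dv(mC\nabla u)=0$ is the Lam\'e system with a variable Young
modulus and a constant Poisson ratio.

\begin{theorem}\label{elast}
Let $N\ge3$.

(i) For every elasticity tensor $C$ there are a measurable $\Z^N$-periodic
function $m$ with finitely many values, all positive, and a subspace
$\cZ\subsetneq\R^{N\times N}$ such that both assertions of Theorem \ref{fail} hold
for $a=mC$.

(ii) There are a measurable viscosity $m$ on $B_3$ with finitely many values, all
positive, and a divergence-free $u\in W^{1,2}(B_3;\R^N)$ such that
$$
\int_{B_3}m\,Eu:E\vp\,dx=0\quad
\mbox{for all divergence-free }\vp\in W_0^{1,2}(B_3;\R^N)
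$$
and such that $u$ is unbounded in every neighbourhood of the origin.
\end{theorem}
{\bf Proof }
(i) Put $\cK:=\{tC:t>0\}$. With the new $E$ and $\cR$, the inequalities
\eqref{ell} hold by assumption, and \eqref{Poi} is Korn's second inequality
\cite[Chapter I]{OSY}. A skew-symmetric matrix of rank at most one is zero. So a
member of $\cR$ which vanishes at $N$ affinely independent points is zero. In
particular, $\|\cdot\|_{L^2(\Gamma)}$ is a norm on $\cR$ for every contact
$\Gamma$.

Elements, states, networks and amplifiers are defined as in Subsection
\ref{sub1}, with potentials in $\cR$. By symmetry of $C$, Kirchhoff's law says
that the potentials minimize the total energy of the states. The energy of an
element now depends on its position, so we do not use Theorem \ref{abs}. Instead
we construct an amplifier directly. It is a lever.

Fix an element $(Q,C)$ with two contacts. Let $\beta(r)$ be the energy
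$\int_QC\nabla u:\nabla u\,dx$ of its state with the potentials $0$ and $r$. This
is a positive definite quadratic form on $\cR$. For the element
$(x+sQ,s^{2-N}C)$ the energy is $\beta(r(x+s\,\cdot))$, where $r$ is the
difference of the two potentials. Put $x^0:=\frac54e_1$, and choose affinely
independent points $x^1,\ldots,x^{N-1}$ in $A\cap\{x_1=\frac74,\ x_N=0\}$. Join a
node $q_+$ to $p_+$ by such an element at $x^0$, and to $p_-$ by such elements at
$x^1,\ldots,x^{N-1}$. Join a node $q_-$ to $p_-$ by a small element elsewhere in
$A$. For small $s>0$ we have (A1) and (A2), and $Pv$ is the minimizer of
$$
r\mapsto\beta\big((r-v)(x^0+s\,\cdot)\big)
+\sum_{k=1}^{N-1}\beta\big(r(x^k+s\,\cdot)\big).
$$
The points $x^0,\ldots,x^{N-1}$ are affinely independent, so the quadratic part
of this function is positive definite also for $s=0$. Hence $P$ depends
continuously on $s\ge0$. For $s=0$ and $v=e_N$ the minimum is zero, and it is
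attained at
$$
r(x)=2\big((\tfrac74-x_1)e_N+x_Ne_1\big).
$$
Since $r(0)=\frac72e_N$, the map $P_*$ has the eigenvalue $\frac72$ for $s=0$.
Therefore (A3) holds for small $s>0$.

Subsections \ref{sub2}--\ref{sub4} now apply without change, except for the
equality $\nabla r=0$ after \eqref{dG}. The function $u_G$ has equal traces on
opposite lateral faces of $\Pi$. So \eqref{box} gives
$|\partial_{x_j}r|\le c\ka^{1/2}$ for $j<N$. As $\nabla r$ is skew-symmetric, it
follows that $|\nabla r|\le c\ka^{1/2}$, which is sufficient.

(ii) Take $C$ with $C\nabla u:\nabla\vp=Eu:E\vp$, and put $C^0:=C$. We now
require all states, solutions and test functions to be divergence-free. On a
bounded Lipschitz domain $\omega$ the divergence has a bounded right inverse from
the functions in $L^2(\omega)$ with mean zero into $W^{1,2}_0(\omega)$
(Bogovskii's theorem, see \cite[Section III.3]{Galdi}). For the cube $Q$ of an
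element this implies:
\begin{itemize}
\item[(D)] For every $h\in L^2(Q)$ there is $\psi\in W^{1,2}(\R^N)$ with
$\dv\psi=h$ in $Q$ and $\|\psi\|_{W^{1,2}}\le c\|h\|_{L^2(Q)}$. It is supported
close to $\overline Q$, and it vanishes on the contacts and in the wires.
\end{itemize}
Indeed, the mean value of $h$ can be removed by a multiple of a fixed smooth
field which is supported near a point of $\partial Q$ outside the contacts and
has nonzero flux through $\partial Q$. By (D), states exist for all potentials.
The lever of part (i) is again an amplifier, and we define $a=mC$ as in
Subsection \ref{sub2}.

Lemma \ref{step} with $f=0$ remains true after three changes in its proof.

First, every $r\in\cR$ is the divergence of a skew-symmetric polynomial matrix
field $\Psi_r$ which depends linearly on $r$. For $r$ homogeneous of degree
$k\in\{0,1\}$ one can take $\Psi_r=(r\otimes x-x\otimes r)/(N+k-1)$. In
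\eqref{zeta} and in the last line of \eqref{ubar} we replace the map
$r\mapsto\zeta r$ by $r\mapsto\dv(\zeta\Psi_r)$. The new field is divergence-free,
and it equals $\zeta r$ wherever $\zeta$ is locally constant.

Second, we make $\bar u$ divergence-free. In the cubes the $L^2$-norm of
$\dv\bar u$ is at most $c\ka^{1/2}M$, and we remove it by (D). After that,
$\dv\bar u$ vanishes outside $J$. Its integral is zero, because $\bar u=u$ in
$\Sigma$ and $\dv u=0$. By (W2) and (W3), $J$ is a Lipschitz domain, and it does
not depend on $\ka$. So we can remove the remaining divergence by a function in
$W_0^{1,2}(J)$ with norm at most $c_\la M$. These corrections preserve
\eqref{ubar}, and $\vp=u-\bar u$ is now an admissible test function.

Third, we use (D) to make the function $w$ in \eqref{w} divergence-free in the
cubes. This preserves \eqref{w}, and then $\vp-w$ is admissible in \eqref{Kir}.

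Consequently, Lemma \ref{crit} holds with $f=0$. Take $v\in\cR^{\rm u}$ with
$|v|=1$, and let $u$ be the solution of the Stokes system in $B_3$ with the
boundary values $\dv(\zeta\Psi_v)$. Then $[u]_{B_3}\le c$ by \eqref{form} and
\eqref{zeta}. We have $u=v$ on $\partial B_3\cap\Xi_+$ and $u=0$ on
$\partial B_3\cap\Xi_-$. So \eqref{Poi} and the trace theorem in $\Sigma_\pm$ give
$|d(u)-v|\le c\ka^{1/2}$. Hence $\Theta(u)>0$ for small $\ka$, and $u$ is not
bounded near the origin.
\qed

\begin{remark}\rm
De Giorgi's example can be read as a problem for an anisotropic elastic body
\cite{PG}, and anisotropic elasticity tensors can be approximated by composites
of isotropic materials of high contrast \cite{MC,CS03}. These facts make a
statement like Theorem \ref{elast}(i) plausible. Our proof does not use them.
\end{remark}

\end{document}
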